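\documentclass[aps,prl,reprint,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SEE}{S_{\mathrm{EE}}}
\newcommand{\SBH}{S_{\mathrm{BH}}}
\newcommand{\Sth}{S_{\mathrm{th}}}
\begin{document}

\title{Soft-Hair-Enhanced Entanglement of the Whole Black Hole\\
in an Evaporation Qubit Model with Arbitrary Scrambling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the soft-hair model of black hole (BH) evaporation due to Hotta, Nambu,
and Yamaguchi, the entanglement entropy of a single qubit far exceeds its
share of the Bekenstein-Hawking entropy. This gives only an upper bound on
the entropy that enters the Page curve. We prove the enhancement for the
whole BH of $N$ qubits and for every energy-conserving scrambling
Hamiltonian. After the Page time, the entanglement with the radiation is at
least the thermal entropy, for every initial state and either sign of the
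heat capacity. At the original emission rates, it equals $N$ times the
single-qubit entropy up to $O(Ne^{-\tau})$ at time $\tau$ for all initial
states, and up to $O(\ln N)$ after the Page time for typical
high-temperature states. In the latter case the late Hawking radiation is
not purified by the BH.
\end{abstract}

\maketitle

\textit{Introduction}.---How the entanglement entropy (EE) of a large system
changes in time is a question shared by quantum gravity and many-body
physics. The best-known proposal is the Page curve \cite{page}. If the
evaporation of a black hole (BH) \cite{h} is unitary, its EE is expected to
rise until the Page time and to follow the Bekenstein-Hawking entropy $\SBH$
afterwards. Island calculations reproduce this curve \cite{Pen,AEMM}.
Microscopic derivations usually take the BH dynamics to be random or
solvable, because the von Neumann entropy of an interacting system can
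rarely be computed.

Hotta, Nambu, and Yamaguchi (HNY) \cite{HNY} questioned the equality with
$\SBH$. Their BH consists of $N$ qubits which emit both Hawking particles
and zero-energy particles representing soft hair \cite{HSS,HPS}. It obeys
the Hawking relation
\begin{equation}
T=\frac{1}{8\pi GM},\qquad \SBH=\frac{M}{2T},  \label{hawking}
\end{equation}
and yet the EE of one qubit is much larger than $\SBH/N$.

In this Letter, we treat the EE between the entire BH and all of its
radiation. We obtain a lower bound for every initial state, the exact
leading behavior at late times for every initial state, and the value up to
$O(\ln N)$ throughout the post-Page period for typical states. All three
results hold at finite $N$. None assumes that the scrambling interaction is
random, chaotic, local, or fast.

There are several related studies. A small evaporation circuit was analyzed
in Ref.~\cite{TMN}, and other roles of soft hair were proposed in
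Refs.~\cite{PV,CA}. Page curves with a conservation law were obtained for
the second R\'enyi entropy of random circuits \cite{PSQ}, by the replica
method for Haar-random dynamics \cite{GHKLT}, for free fermions \cite{Keh},
and numerically for interacting chains \cite{LKG,RDK}. Reference~\cite{Gla}
asked for bounds on the intermediate-time EE under Markovian decay. The idea
of bounding an entropy for all gates at once by contraction of the relative
entropy comes from the theory of noisy computation \cite{ABIN,SG}. That
method uses a full-rank fixed point of the noise. Here the fixed point is
pure, and with such noise unrestricted gates can even act as a refrigerator
\cite{BGH}. To our knowledge, no earlier work determines the decreasing
branch of a von Neumann Page curve in this model, or does so for all
interactions allowed by its conservation laws.

\bigskip

\textit{Single-qubit entropy: Summary and problems.}---Each site of the HNY
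model has qubit states $|+\rangle$ and $|-\rangle$, with energies $\omega$
and $0$, and an empty state $|0\rangle$. A Hawking particle is emitted in
$|+\rangle\to|-\rangle$, and a soft particle in $|-\rangle\to|0\rangle$. HNY
found the one-site state to be
\begin{equation}
\sigma=(1-p)|0\rangle\langle0|+p\,\rho_{\mathrm{G}}(T),  \label{sigma}
\end{equation}
where $p$ is the survival probability and $\rho_{\mathrm{G}}(T)$ is the
qubit Gibbs state, whose entropy we call $\Sth$. The entropy of $\sigma$ is
\begin{equation}
s=h(p)+p\Sth ,
\end{equation}
with $h(p)=-p\ln p-(1-p)\ln(1-p)$. For $\omega\ll T(0)$ one has
$p\approx T(0)/T$ and $\SBH/N\approx p\,\omega/4T$. Their main result is the
late-time hierarchy $\SBH/N\ll p\Sth\ll s$.

The first problem is that the Page curve concerns the entropy $\SEE$ of all
$N$ sites. Subadditivity gives $\SEE\le Ns$, which is the wrong direction
for an enhancement. The gap can be extensive: initially $\SEE=0$ while
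$Ns\approx N\ln2$. Second, the one-site state does not reveal the
correlations between sites, and these depend on the scrambling interaction.
Third, HNY left the case of positive heat capacity open, and their avoidance
of the firewall \cite{AMPS} was only a suggestion.

\bigskip

\textit{Qubit model.}---Let $P_j^{c}=|c\rangle\langle c|_j$ for $c=+,-,0$,
and $N_\pm=\sum_jP_j^\pm$. In the limit of weak repeated emission, the BH
state obeys
\begin{equation}
\dot\rho=-i[H(\tau),\rho]+\sum_{j=1}^N\Big(\mathcal{D}\big[|-\rangle\langle+|_j\big]
+\gamma\,\mathcal{D}\big[|0\rangle\langle-|_j\big]\Big)\rho ,  \label{master}
\end{equation}
where $\mathcal{D}[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The
HNY emission probabilities $r$ and $2r/(1+r)$ give $\gamma=2$ as $r\to0$. We
also allow a piecewise continuous rate $\gamma(\tau)\ge0$. Each emission is
an isometry into fresh field modes, so the total state stays pure and
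$\SEE=-\Tr\rho\ln\rho$.

The Hamiltonian contains $\omega N_+$ and the scrambling interaction. We
assume only that it is piecewise continuous, conserves energy, and leaves
empty sites empty:
\begin{equation}
[H(\tau),N_+]=[H(\tau),P_j^0]=0\quad\text{for all }j.  \label{H}
\end{equation}
The HNY interaction is one example. Sudden unitaries with the same symmetry
are included as limits, since our bounds are uniform in $H$. The initial
state is any pure state of the $N$ qubits with $\langle N_+\rangle=Nq$,
where $q=1/(1+e^{\omega/T(0)})\in(0,1/2]$. The evolution preserves the block
form $\rho=\bigoplus_A\rho_A$, where $A$ is the set of surviving sites. We
write $m_A=\Tr\rho_A$.

The densities $a=\langle N_+\rangle/N$ and $b=\langle N_-\rangle/N$ satisfy
\begin{equation}
\dot a=-a,\qquad \dot b=a-\gamma b  \label{rates}
\end{equation}
for every $H$. They define $p=a+b$, $M=\omega Na$, and $e^{\omega/T}=b/a$,
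and hence the state $\sigma$ in Eq.~(\ref{sigma}). For $\gamma=2$, we have
$a=qe^{-\tau}$ and $b=qe^{-\tau}+(1-2q)e^{-2\tau}$.

Other temperature laws follow from the choice
$\gamma=1+e^{-\omega/T}-d(\omega/T)/d\tau$. For $M\propto T^\nu$ with
$\nu<0$ or $\nu>1$, this reads $\gamma=1+e^{-\omega/T}-\omega/\nu T$, which
is positive as long as $\omega\le T$. The first law and $a\le p/2$ give
\begin{equation}
\SBH=\frac{\nu}{\nu-1}\frac MT\le\frac{\nu}{2(\nu-1)}\frac{\omega}{T}Np .
\label{SBH}
\end{equation}
The value $\nu=-1$ gives Eq.~(\ref{hawking}), with
$\gamma=2+O(\omega^2/T^2)$. Large AdS BHs in four dimensions correspond to
$\nu=3$.

Since $\ln\sigma^{\otimes N}$ is affine in $N_\pm$, the gap in subadditivity
is a relative entropy:
\begin{equation}
\Delta(\tau)\equiv Ns-\SEE=D(\rho\|\sigma^{\otimes N})\ge0 .  \label{Delta}
\end{equation}
The state $\sigma^{\otimes N}$ commutes with $H$ and therefore solves
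Eq.~(\ref{master}). By data processing, $\Delta$ never increases.

We define the Page time $\tau_P$ as the time at which a qubit that was
initially maximally mixed survives with probability $1/2$. For $\gamma=2$ it
is $\ln2$, which agrees with the HNY definition $p=1/2$ up to
$O(\omega/T(0))$.

\bigskip

\textit{Arbitrary scrambling.}---Our first result is that, \emph{for every
$N$, every initial state, every $H$ obeying Eq.~(\ref{H}), and every
$\gamma(\tau)\ge0$,}
\begin{equation}
\SEE(\tau)\ge Np\Sth\qquad(\tau\ge\tau_P).  \label{one}
\end{equation}

To prove this, fix $t_1\le\tau$. Let $x=\mathrm{diag}(x_+,x_-,x_0)$ be the
one-site operator obtained at time $\tau$ by letting $\mathrm{diag}(1,1,0)$
decay from time $t_1$. The sum $x_++x_-$ equals $2$ for $t_1=\tau$ and is at
most $1$ for $t_1=0$. By continuity we can choose $t_1$ such that
$x_++x_-=1$, and then $x_0=1$. At time $t_1$ we have $\rho_A\le m_A1_A$,
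where $1_A$ projects onto the block $A$. The projector $1_A$ evolves into
$x^{\otimes A}\otimes|0\rangle\langle0|^{\otimes A^c}$ for every $H$,
because at each moment this operator is a function of $N_+$ and the $P_j^0$.
The evolution is positive and $\sum_Am_A=1$, so
\begin{equation}
\rho(\tau)\le x_+^{N_+}x_-^{N_-}.  \label{operator}
\end{equation}
Operator monotonicity of the logarithm yields
$\SEE\ge-N(a\ln x_++b\ln x_-)$. As $x_++x_-=1$, Gibbs' inequality shows that
this is at least $Np\,h(a/p)=Np\Sth$.

For $\gamma=2$, Eq.~(\ref{operator}) says that no eigenvalue with $n$
surviving qubits exceeds $2^{-n}$. For a general temperature law,
Eqs.~(\ref{SBH}) and (\ref{one}) give
\begin{equation}
\frac{\SEE}{\SBH}\ge\frac{2(\nu-1)}{\nu}\,\Sth\,\frac{T}{\omega}
\qquad(\tau\ge\tau_P).  \label{ratio}
\end{equation}
The area law is therefore exceeded by a factor of order $T/\omega$ or more
whenever $\omega\ll T$, \emph{for either sign of the heat capacity}.

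From now on $\gamma=2$. The second result is that, \emph{for every $N$,
every initial state, every $H$ obeying Eq.~(\ref{H}), and all $\tau\ge0$,}
\begin{equation}
Ns-29Ne^{-\tau}\le\SEE(\tau)\le Ns .  \label{two}
\end{equation}
Since $2qe^{-\tau}\le p\le e^{-\tau}$, we have $s\ge2q\tau e^{-\tau}$. Thus
$\SEE/Ns\to1$ at late times, uniformly in $N$, $H$, and the initial state.
For $\omega\ll T(0)$,
\begin{equation}
\SEE=Np\left[\ln\frac{T}{T(0)}+O(1)\right],
\end{equation}
and the full HNY hierarchy holds for the whole BH.

The difficulty in proving Eq.~(\ref{two}) is that $H$ can shield chosen
sites from decay by refilling them with $|+\rangle$, which makes the
surviving set predictable. Doing so consumes the purity of the qubits. We
show in Supplemental Material that this purity is lost at a rate of at least
$2/(1+\ln2)>1$, that is, faster than the qubits disappear. The total
shielding is then bounded. The order $Ne^{-\tau}$ is optimal, since a
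product state without scrambling has $\Delta\sim Ne^{-\tau}\ln2$.

\bigskip

\textit{Typical states.}---For most initial states the error is far smaller.
Let $\omega/T(0)\le1/10$ and let $Nq$ be an integer. Fix any $H$ obeying
Eq.~(\ref{H}), and then draw the initial state from the Haar measure on the
energy shell $N_+=Nq$. The third result is that, \emph{with probability at
least $1-(N+1)^4e^{-N/80}$,}
\begin{equation}
0\le Ns-\SEE(\tau)\le\ln(N+1)+2\quad\text{for all }\tau\ge\ln2 .
\label{three}
\end{equation}
Hence the single-qubit formula of HNY is the exact EE per site after the
Page time, as $N\to\infty$. The proof in Supplemental Material uses
H\"older's inequality to remove $H$ from a second moment. Some threshold in
time is necessary: without scrambling, $\Delta$ is still extensive at
$\tau=\ln(3/2)$.

The enhancement does not come only from not knowing which sites survive.
That uncertainty is at most $Nh(p)$, so the mean EE that remains after $A$
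is measured is at least $Np\Sth-\Delta$.

We can now test the firewall suggestion. At time $\tau$, let every site
undergo one step of Hawking emission,
$|+\rangle\to\sqrt{1-r}\,|+\rangle|\mathrm{vac}\rangle+\sqrt r\,|-\rangle|1\rangle$,
with $|-\rangle$ and $|0\rangle$ unchanged. Call the new radiation $L$, the
BH after this step $B'$, and all earlier radiation, including soft hair,
$R$. Since $B'LR$ is pure, the mutual information is
$I(L\!:\!R)=S(L)+\SEE-S(B')$. The step makes the populations $a\le b$ more
unequal, so subadditivity gives $S(B')\le Ns$. The channel to $L$ sends
$\sigma^{\otimes N}$ to a product state with occupation $ra$. The argument
of Eq.~(\ref{Delta}) and data processing then give $S(L)\ge Nh(ra)-\Delta$.
Altogether,
\begin{equation}
I(L\!:\!R)\ge Nh(ra)-2\Delta .  \label{firewall}
\end{equation}
If $L$ were purified by the BH, as the smooth-horizon condition of
Ref.~\cite{AMPS} requires, $I(L\!:\!R)$ would vanish. By Eq.~(\ref{three}),
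it is instead extensive at any fixed $\tau\ge\ln2$ and $r>0$ for typical
states, whatever the scrambling.

\bigskip

\textit{Conclusion and discussion.}---The soft-hair enhancement in the HNY
model is a property of the whole BH, and no scrambling Hamiltonian can
remove it. After the Page time the thermal entropy is a lower bound on the
EE, also for positive heat capacity. At the HNY emission rates the EE
approaches $Ns$ for every initial state, and for typical states it has
reached this value by the Page time. The same saturation prevents the BH
from purifying its late radiation. Soft emission of this kind thus changes
the Page curve but does not remove the monogamy problem.

These are statements about the model, and they do not establish that soft
hair in gravity carries this much entropy. The constant in Eq.~(\ref{two})
is not optimized, so that bound is useful only at very late times; the best
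constant lies between $\ln2$ and $29$. We have not determined the EE before
the Page time.

\clearpage
\widetext
\appendix
\section{SUPPLEMENTAL MATERIAL}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Throughout, $\gamma=2$, $u=e^{-t}$, and $\lambda=u/(1-u)$. The
infinite-temperature solution of Eq.~(\ref{master}) is
\begin{equation*}
\pi_t=\mathrm{diag}(u/2,\,u/2,\,1-u)^{\otimes N},
\end{equation*}
which commutes with $H$.

\begin{center}
{\large Entropy Production of One Qubit}
\end{center}

In this section, we prove a matrix inequality for one qubit that is
correlated with an arbitrary system of dimension $d$. Let $\rho$ be positive
definite, but not necessarily normalized, and write
\begin{equation*}
\rho=\begin{pmatrix}X&W\\W^\dagger&Y\end{pmatrix},\qquad x=\Tr X,\quad y=\Tr Y,
\end{equation*}
in the qubit basis $|+\rangle,|-\rangle$. Define
\begin{align*}
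E(\rho)&=\Tr\big[(P^++2P^-)\rho\ln\rho\big]-\Tr\big[X(\ln\rho)_{--}\big]-2\Tr Y\ln Y+y-x,\\
Q(\rho)&=\Tr\rho\ln\rho-\Tr\Big[(X+Y)\ln\frac{X+Y}{2}\Big].
\end{align*}
We claim that
\begin{equation}
E(\rho)\ge\kappa\,Q(\rho),\qquad \kappa=\frac{2}{1+\ln2}>1.18 .  \label{lemma}
\end{equation}

Write $Q=C+J$ and $E=C+F+G$, where
\begin{align*}
C&=\Tr\rho\ln\rho-\Tr X\ln X-\Tr Y\ln Y,\\
J&=\Tr X\ln X+\Tr Y\ln Y-\Tr\Big[(X+Y)\ln\frac{X+Y}{2}\Big],\\
F&=\Tr[X\ln X-X\ln Y]-x+y,\\
G&=\Tr\big[(\rho\ln\rho)_{--}-Y\ln Y\big]+\Tr\big[X\big(\ln Y-(\ln\rho)_{--}\big)\big].
\end{align*}
For $\xi\ge0$, let $X_\xi=X+\xi$ and $Y_\xi=Y+\xi$. The Schur complement
$\Sigma_\xi=Y_\xi-W^\dagger X_\xi^{-1}W$ satisfies
\begin{equation*}
0<\Sigma_\xi\le Y_\xi,\qquad \big[(\rho+\xi)^{-1}\big]_{--}=\Sigma_\xi^{-1},\qquad
\det(\rho+\xi)=\det X_\xi\det\Sigma_\xi .
\end{equation*}
We use the scalar formulas
\begin{equation*}
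\ln z=\int_0^\infty\Big(\frac1{1+\xi}-\frac1{z+\xi}\Big)d\xi,\qquad
\int_0^\ell\ln(z+\xi)\,d\xi=-z\ln z+z(1+\ln\ell)+\ell\ln\ell-\ell+o(1),
\end{equation*}
where $\ell\to\infty$. The $\ell$-dependent terms cancel in each
combination, and we obtain
\begin{align*}
G&=\int_0^\infty\Tr\big[X_\xi(\Sigma_\xi^{-1}-Y_\xi^{-1})\big]d\xi,\qquad
C=\int_0^\infty\ln\frac{\det Y_\xi}{\det\Sigma_\xi}\,d\xi,\\
F&=\int_0^\infty\big[\Tr X_\xi Y_\xi^{-1}-d-\ln\det(X_\xi Y_\xi^{-1})\big]d\xi .
\end{align*}
In particular $G\ge0$. Moreover,
\begin{equation*}
F+G-C=\int_0^\infty\big[\Tr X_\xi\Sigma_\xi^{-1}-d-\ln\det(X_\xi\Sigma_\xi^{-1})\big]d\xi\ge0,
\end{equation*}
because $X_\xi\Sigma_\xi^{-1}$ has positive eigenvalues and $z-1-\ln z\ge0$.
Therefore
\begin{equation}
E\ge2C,\qquad E\ge C+F .  \label{twobounds}
\end{equation}

Next we show $J\le F\ln2$. We use the second-derivative representation of
relative entropy, as in Refs.~\cite{LR,GR}. Let $Z_z=(1-z)Y+zX$ and
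$\varphi(z)=\Tr Z_z\ln Z_z$. Taylor's formula gives
\begin{align*}
F&=\varphi(1)-\varphi(0)-\varphi'(0)=\int_0^1(1-z)\varphi''(z)\,dz,\\
J&=\varphi(0)+\varphi(1)-2\varphi(1/2)=\int_0^1\min(z,1-z)\,\varphi''(z)\,dz .
\end{align*}
Here $\varphi''(z)=\int_0^\infty\Tr\{[(X-Y)(Z_z+\xi)^{-1}]^2\}d\xi$.
Rescaling $\xi$ yields
\begin{equation*}
(1-z)\varphi''(z)=\int_0^\infty\Tr\Big\{\Big[(X-Y)\Big(Y+\frac{z}{1-z}X+\xi\Big)^{-1}\Big]^2\Big\}d\xi .
\end{equation*}
This is nonincreasing in $z$, since $\Tr[KBKB]$ is monotone in $B\ge0$ for
Hermitian $K$. The weight $\min(z/(1-z),1)$ is nondecreasing and has
integral $\ln2$ over $[0,1]$. Chebyshev's integral inequality therefore
gives $J\le F\ln2$. Averaging the two bounds in Eq.~(\ref{twobounds}) with
weights $\kappa-1$ and $2-\kappa=\kappa\ln2$, we get $E\ge\kappa C+\kappa J$.
This is Eq.~(\ref{lemma}).

\bigskip

\begin{center}
{\large Derivation of the Late-Time Bound}
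\end{center}

In this section, we derive Eq.~(\ref{two}). The logarithms of $\pi_t$ and
$\sigma^{\otimes N}$ are both affine in $N_\pm$, so
$D(\rho\|\pi_t)=\Delta+D(\sigma^{\otimes N}\|\pi_t)\ge\Delta$. It suffices
to show $D(\rho(t)\|\pi_t)\le29Ne^{-t}$ for every initial density matrix of
the $N$ qubits. By continuity, we may replace $\rho(0)$ by
$(1-\eta)\rho(0)+\eta\pi_0$ and let $\eta\to0$ at the end. Then
$\rho(t)\ge\eta\pi_t>0$ for $t>0$, and all functions below are continuous
and piecewise differentiable.

Split $D(\rho\|\pi_t)=\delta+v$ into two nonnegative parts,
\begin{equation*}
\delta=\sum_A\big[\Tr\rho_A\ln\rho_A-m_A\ln m_A+|A|\,m_A\ln2\big],\qquad
v=\sum_Am_A\ln\frac{m_A}{u^{|A|}(1-u)^{N-|A|}} .
\end{equation*}
Here $\delta$ measures the purity of the surviving qubits, and $v$ measures
the predictability of the surviving set. The Hamiltonian acts unitarily in
each block, so it contributes to neither derivative. Let $\sum'$ denote the
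sum over pairs $(A,j)$ with $j\in A$. For each pair, $X,Y,x,y$ refer to the
blocks of $\rho_A$ with respect to qubit $j$, so $x+y=m_A$. Put
\begin{equation*}
f(\alpha,\beta)=\alpha\ln(\alpha/\beta)-\alpha+\beta\ge0,\qquad
\Phi={\sum}'f(2y,m_A).
\end{equation*}

Let us first treat $\delta$. Soft emission at site $j$ feeds $2Y$ into the
block $A\setminus j$. Equation~(\ref{master}) thus gives
\begin{equation*}
\dot\delta={\sum}'\Big\{\Tr\big[X(\ln\rho_A)_{--}\big]-\Tr\big[(P_j^++2P_j^-)\rho_A\ln\rho_A\big]
+2\Tr Y\ln\rho_{A\setminus j}-2y\ln\frac{2m_{A\setminus j}}{m_A}\Big\}.
\end{equation*}
Positivity of $D(Y/y\,\|\,\rho_{A\setminus j}/m_{A\setminus j})$ means that
$\Tr Y\ln\rho_{A\setminus j}-y\ln m_{A\setminus j}\le\Tr Y\ln Y-y\ln y$.
Hence $\dot\delta\le-\sum'E-\Phi$. For each pair,
$Q=m_A[\ln2-S(j|A\setminus j)]$, where the conditional entropy is taken in
$\rho_A/m_A$. Strong subadditivity \cite{SSA} and the chain rule give
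$\sum_{j\in A}S(j|A\setminus j)\le S(A)$, so $\sum'Q\ge\delta$. With
Eq.~(\ref{lemma}) we obtain
\begin{equation}
\dot\delta\le-\kappa\delta-\Phi .  \label{deltadot}
\end{equation}

Next let us treat $v$. Define $\zeta=\lambda m_{A\setminus j}/m_A$ for each
pair. The mean numbers of surviving and empty sites are $\sum'm_A$ and
$\sum'm_{A\setminus j}$, and the former has derivative $-\sum'2y$. Using
these facts, we find
\begin{equation*}
\dot v={\sum}'\big[2y\ln\zeta+m_A(1-\zeta)\big].
\end{equation*}
For any $\mu>1$, the inequality $f(2y,m_A\zeta^{1/\mu})\ge0$ is equivalent
to $2y\ln\zeta\le\mu f(2y,m_A)+\mu m_A(\zeta^{1/\mu}-1)$. Therefore
\begin{equation}
\dot v\le\mu\Phi-{\sum}'m_A\chi(\zeta),\qquad
\chi(\zeta)=\zeta-1-\mu(\zeta^{1/\mu}-1).  \label{vdot1}
\end{equation}
The Shannon entropy of $A$ is at least the sum over $j$ of the entropy of
the occupation of site $j$ conditioned on all other occupations. This yields
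\begin{equation*}
v\le{\sum}'\Big[m_A\ln\frac{m_A}{u(m_A+m_{A\setminus j})}
+m_{A\setminus j}\ln\frac{m_{A\setminus j}}{(1-u)(m_A+m_{A\setminus j})}\Big]
={\sum}'m_A\psi(\zeta),
\end{equation*}
where $\psi(\zeta)=(\zeta/\lambda)\ln\zeta-(1+\zeta/\lambda)\ln[u+(1-u)\zeta]$.
Both $\chi$ and $\psi$ vanish at $\zeta=1$ together with their first
derivatives. Their second derivatives are
\begin{equation*}
\chi''=\Big(1-\frac1\mu\Big)\zeta^{1/\mu-2},\qquad \psi''=\frac1{\zeta(\zeta+\lambda)} .
\end{equation*}
The weighted arithmetic-geometric mean inequality gives
$\zeta+\lambda\ge(\mu\lambda)^{1/\mu}[\zeta/(1-1/\mu)]^{1-1/\mu}$. It follows
that $\chi''\ge[(\mu-1)\lambda]^{1/\mu}\psi''$ for all $\zeta>0$, and so
$\chi\ge[(\mu-1)\lambda]^{1/\mu}\psi$.

Now choose $\mu=1+14e^{0.18t}$. Since $\lambda\ge e^{-t}$ and $e^z\ge1+z$,
\begin{equation*}
[(\mu-1)\lambda]^{1/\mu}\ge1-\theta(t),\qquad
\theta(t)=\frac{\max(0,\;0.82\,t-\ln14)}{14e^{0.18t}} .
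\end{equation*}
Equation~(\ref{vdot1}) then becomes
\begin{equation}
\dot v\le-(1-\theta)v+\mu\Phi .  \label{vdot2}
\end{equation}
The integral $\Theta(t)=\int_0^t\theta$ is bounded by
\begin{equation*}
\Theta(\infty)=\frac{0.82\times14^{-0.18/0.82}}{14\times0.18^2}<1.02 .
\end{equation*}

Finally, consider $V=e^{t-\Theta}v+15e^{1.18t}\delta$.
Equations~(\ref{deltadot}) and (\ref{vdot2}) give
\begin{equation*}
\dot V\le\big(\mu e^{t-\Theta}-15e^{1.18t}\big)\Phi+15e^{1.18t}(1.18-\kappa)\delta\le0 .
\end{equation*}
As $t\to0$, the mean number of empty sites is at most $2Nt$, so $v\to0$.
Also $\delta(0)\le N\ln2$. Thus $V\le15N\ln2$ at all times, and
\begin{equation*}
D(\rho\|\pi_t)=v+\delta\le e^{\Theta-t}V\le15e^{1.02}(\ln2)\,Ne^{-t}<29Ne^{-t}.
\end{equation*}

\bigskip

\begin{center}
{\large Typical States after the Page Time}
\end{center}

In this section, we derive Eq.~(\ref{three}). As $\Delta$ is nonincreasing,
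we only need $\tau=\ln2$. The reduction to a second moment is the standard
one of typicality and decoupling \cite{PSW,DBWR}. Averaging over inputs for
a fixed noisy circuit was also used in Ref.~\cite{SYGY}. What is needed here
is a bound on that moment which is independent of $H$.

The block-diagonal operators form a Hilbert space of dimension $5^N$ under
the Hilbert-Schmidt product. Let $U(\tau,t_0)$, with $t_0>0$, be the
propagator on this space for the weighted variable
$Z=\pi_t^{-1/4}\rho\,\pi_t^{-1/4}$. Its generator is the anti-Hermitian map
$-i[H,\cdot\,]$ plus a sum of identical one-site maps. The latter act on the
five one-site components as
\begin{equation*}
\dot z_+=-\tfrac12z_+,\qquad \dot z_-=z_+-\tfrac32z_-,\qquad
\dot z_0=\sqrt{2\lambda}\,z_--\tfrac\lambda2z_0,\qquad \dot z_{\pm\mp}=-z_{\pm\mp}.
\end{equation*}
The Hermitian part of this one-site map is $-\mathcal{G}(t)$, where
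\begin{equation*}
\mathcal{G}=\begin{pmatrix}1/2&-1/2&0\\-1/2&3/2&-\sqrt{\lambda/2}\\0&-\sqrt{\lambda/2}&\lambda/2\end{pmatrix}
\oplus\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\end{equation*}
Its eigenvalues are $0$, $1$, $1$, and
$g_\pm=\big(4+\lambda\pm\sqrt{\lambda^2+8}\big)/4$. Both $g_\pm$ are
positive and increase with $u$.

By the Lie-Trotter formula, $U(\tau,t_0)$ is the limit of products of $n$
factors $V_i\exp[-\epsilon\sum_j\mathcal{G}_j(t_i)]$, where
$\epsilon=(\tau-t_0)/n$ and each $V_i$ is unitary. The Hamiltonian enters
only through the $V_i$. H\"older's inequality for Schatten norms,
$\|B_1\cdots B_n\|_2\le\prod_i\|B_i\|_{2n}$ \cite{Bhatia}, removes them:
\begin{equation}
\ln\|U(\tau,t_0)\|_2^2\le\frac{N}{\tau-t_0}\int_{t_0}^\tau\ln\Tr e^{-2(\tau-t_0)\mathcal{G}(t)}\,dt .
\label{holder}
\end{equation}
The integrand lies between $0$ and $\ln5$, so we may let $t_0\to0$. At
$\tau=\ln2$ the trace becomes $w(u)=3/2+4^{-g_-}+4^{-g_+}$, which decreases
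with $u$. Three values suffice:
\begin{equation*}
\begin{array}{c|ccc}
u&0.85&0.7&0.5\\\hline
(g_-,g_+)&(5/6,\,4)&(2/3,\,5/2)&(1/2,\,2)\\
w(u)&<1.82&<1.93&2.0625
\end{array}
\end{equation*}
The fractions of the interval $0<t<\ln2$ with $u\ge0.85$ and with $u\ge0.7$
exceed $0.234$ and $0.514$, respectively. The time average of $w$ is
therefore less than
\begin{equation*}
2.0625-0.1325\times0.514-0.11\times0.234<1.97 .
\end{equation*}
Concavity of the logarithm in Eq.~(\ref{holder}) now gives
\begin{equation}
\limsup_{t_0\to0}\|U(\ln2,t_0)\|_2^2\le1.97^N .  \label{HS}
\end{equation}

Let $\Lambda$ be the evolution from $0$ to $\tau=\ln2$, and let
$\mathcal{T}(B)=\pi_\tau^{-1/4}\Lambda(B)\pi_\tau^{-1/4}$. For an operator
$B$ on the $N$ qubits, $\mathcal{T}(B)=2^{N/2}\lim_{t_0\to0}U(\tau,t_0)B$.
Since $\Tr\pi_\tau=1$, H\"older's inequality also gives
$\|\Lambda(B)\|_1\le\|\mathcal{T}(B)\|_2$. Let $\Pi$ be the projector onto
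the energy shell, with dimension $d=\binom{N}{Nq}$ and basis $|k\rangle$,
and put $\bar\rho=\Lambda(\Pi/d)$. The Haar average of $\rho(0)^{\otimes2}$
is $(1+\mathrm{SWAP})/d(d+1)$ on the shell. Therefore
\begin{equation*}
\mathbb{E}\|\rho(\tau)-\bar\rho\|_1^2\le\mathbb{E}\big\|\mathcal{T}(\rho(0)-\Pi/d)\big\|_2^2
\le\frac1{d(d+1)}\sum_{k,l}\big\|\mathcal{T}(|k\rangle\langle l|)\big\|_2^2
\le\frac{(2\times1.97)^N}{d^2}.
\end{equation*}
We have $d\ge e^{Nh(q)}/(N+1)$. Writing $\beta=\omega/T(0)\le1/10$, we also
have $-dh(q)/d\beta=\beta q(1-q)\le\beta/4$, so $h(q)\ge\ln2-1/800$. As
$\ln(2/1.97)-1/400>1/80$, this gives
\begin{equation}
\mathbb{E}\|\rho(\tau)-\bar\rho\|_1^2\le(N+1)^2e^{-N/80}.
\end{equation}
By Markov's inequality, $\|\rho(\tau)-\bar\rho\|_1\le1/(N+1)$ except with
probability at most $(N+1)^4e^{-N/80}$.

Two states in dimension $3^N$ with $\frac12\|\rho-\bar\rho\|_1=\varepsilon$
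have entropies that differ by at most $\varepsilon N\ln3+h(\varepsilon)$
\cite{Aud}. In our case this is less than $2$. Finally, Eq.~(\ref{Delta})
and its monotonicity also apply to the initial state $\Pi/d$, so
\begin{equation*}
Ns-S(\bar\rho)\le Nh(q)-\ln d\le\ln(N+1).
\end{equation*}
Adding the two estimates proves Eq.~(\ref{three}).

\bigskip

\begin{center}
{\large Evolution without Scrambling}
\end{center}

Here we verify the two sharpness statements. Take $N$ even, $q=1/2$, and no
interaction, so that $s=h(u)+u\ln2$ with $u=e^{-\tau}$. Up to the free
evolution, each qubit passes through the channel with Kraus operators
\begin{equation*}
\sqrt u\,P^++uP^-,\qquad \sqrt{u-u^2}\,|-\rangle\langle+|,\qquad
\sqrt{1-u^2}\,|0\rangle\langle-|,\qquad (1-u)|0\rangle\langle+| .
\end{equation*}

First, start with half of the qubits in $|+\rangle$ and half in
$|-\rangle$. The output is a product state, in which the two kinds of sites
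have eigenvalues $(u,\,u-u^2,\,(1-u)^2)$ and $(0,\,u^2,\,1-u^2)$. Expanding
their entropies gives $\Delta/N=u\ln2+O(u^2|\ln u|)$. The constant in
Eq.~(\ref{two}) therefore cannot be smaller than $\ln2$.

Second, start with any state in the shell $N_+=N/2$. Its one-qubit states
are diagonal, and their average is maximally mixed. For that average input,
the radiation from one site has eigenvalues $u(1\pm u)/2$ and
$(1-u)(1\pm u)/2$. Subadditivity and concavity, applied to the radiation,
give $\SEE\le N[h(u)+h((1-u)/2)]$. At $u=2/3$ this implies
\begin{equation*}
\Delta\ge N\big[\tfrac23\ln2-h(1/6)\big]>0.01N .
\end{equation*}
Thus the threshold $\ln2$ in Eq.~(\ref{three}) cannot be lowered to
$\ln(3/2)$.

\bigskip

\begin{thebibliography}{99}
\bibitem{page} D. N. Page, Phys. Rev. Lett. {\bf 71}, 3743 (1993).
\bibitem{h} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{Pen} G. Penington, J. High Energy Phys. 09 (2020) 002.
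\bibitem{AEMM} A. Almheiri, N. Engelhardt, D. Marolf, and H. Maxfield, J. High Energy Phys. 12 (2019) 063.
\bibitem{HNY} M. Hotta, Y. Nambu, and K. Yamaguchi, Phys. Rev. Lett. {\bf 120}, 181301 (2018); arXiv:1706.07520.
\bibitem{HSS} M. Hotta, K. Sasaki, and T. Sasaki, Classical Quantum Gravity {\bf 18}, 1823 (2001).
\bibitem{HPS} S. W. Hawking, M. J. Perry, and A. Strominger, Phys. Rev. Lett. {\bf 116}, 231301 (2016).
\bibitem{TMN} T. Tokusumi, A. Matsumura, and Y. Nambu, arXiv:1807.07672.
\bibitem{PV} S. Pasterski and H. Verlinde, arXiv:2012.03850.
\bibitem{CA} P. Cheng and Y. An, arXiv:2012.14864.
\bibitem{PSQ} L. Piroli, C. S\"underhauf, and X.-L. Qi, arXiv:2002.09236.
\bibitem{GHKLT} Z. Gyongyosi, T. J. Hollowood, S. P. Kumar, A. Legramandi, and N. Talwar, arXiv:2301.08362.
\bibitem{Keh} S. Kehrein, arXiv:2311.18045.
\bibitem{LKG} L. H. Li, S. Kehrein, and S. Gopalakrishnan, arXiv:2502.03524.
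\bibitem{RDK} T. Ray, A. Dhar, and M. Kulkarni, arXiv:2504.14675.
\bibitem{Gla} J. Glatthard, arXiv:2501.09082.
\bibitem{ABIN} D. Aharonov, M. Ben-Or, R. Impagliazzo, and N. Nisan, arXiv:quant-ph/9611028.
\bibitem{SG} D. Stilck Fran\c{c}a and R. Garc\'{\i}a-Patr\'on, Nat. Phys. {\bf 17}, 1221 (2021).
\bibitem{BGH} M. Ben-Or, D. Gottesman, and A. Hassidim, arXiv:1301.1995.
\bibitem{AMPS} A. Almheiri, D. Marolf, J. Polchinski, and J. Sully, J. High Energy Phys. 02 (2013) 062.
\bibitem{LR} A. Lesniewski and M. B. Ruskai, J. Math. Phys. {\bf 40}, 5702 (1999).
\bibitem{GR} L. Gao and C. Rouz\'e, Arch. Ration. Mech. Anal. {\bf 245}, 183 (2022).
\bibitem{SSA} E. H. Lieb and M. B. Ruskai, J. Math. Phys. {\bf 14}, 1938 (1973).
\bibitem{PSW} S. Popescu, A. J. Short, and A. Winter, Nat. Phys. {\bf 2}, 754 (2006).
\bibitem{DBWR} F. Dupuis, M. Berta, J. Wullschleger, and R. Renner, Commun. Math. Phys. {\bf 328}, 251 (2014).
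\bibitem{SYGY} T. Schuster, C. Yin, X. Gao, and N. Y. Yao, arXiv:2407.12768.
\bibitem{Bhatia} R. Bhatia, \textit{Matrix Analysis} (Springer, New York, 1997).
\bibitem{Aud} K. M. R. Audenaert, J. Phys. A {\bf 40}, 8127 (2007).
\end{thebibliography}
\end{document}
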